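\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\J{\mathcal{J}}
\def\NN{\mathcal{N}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Mod}{Mod}

\begin{document}

\title{Plane Curves with Isotopic Conormal Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Legendrian conormal knot is not a complete invariant
of immersed plane curves without dangerous self-tangencies.
Arbitrarily many inequivalent curves can have Legendrian isotopic
conormal knots.
\end{abstract}

\maketitle

\section{Introduction}

This note asks whether a plane curve without dangerous
self-tangencies can be recovered from the Legendrian isotopy class of
its conormal knot, and shows that it cannot. By a plane curve we mean
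an oriented immersed circle in $\R^2$.

\begin{definition}
A plane curve has a \textit{dangerous self-tangency} where two of its
branches pass through the same point in the same direction. A
\textit{safe homotopy} is a regular homotopy during which this never
happens.
\end{definition}

The classification of curves up to safe homotopy goes back to Arnold
\cite{Ar1,Ar2}, who related it to contact geometry. The unit covectors
normal to the curve and pointing to its left form a Legendrian knot in
$ST^*\R^2\cong\J^1(S^1)$, the \textit{conormal knot}. A safe homotopy
lifts to a Legendrian isotopy of conormal knots.

The Whitney index, Arnold's invariant $J^+$, the finite type
invariants of Goryunov \cite{Gor}, and the HOMFLY polynomial of
Chmutov, Goryunov, and Murakami \cite{CGM} depend only on the framed
knot type of the conormal knot. Ng \cite{Ng} went beyond these by
using contact homology. He proved that arbitrarily many curves, no two
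of them safely homotopic, can share a framed conormal knot type. His
curves are distinguished by the Legendrian types of their conormal
knots, so one might hope that the Legendrian type is a complete
invariant. The analogous statement for knots in $\R^3$ is true up to
mirror image, by work of Shende \cite{Sh} and of Ekholm, Ng, and
Shende \cite{ENS}. For plane curves it fails by an unbounded amount.

\begin{theorem}[see Propositions~\ref{prop:shift} and~\ref{prop:rigid}]
\label{thm:main}
For every $n$, there are $n$ plane curves without dangerous
self-tangencies whose conormal knots are Legendrian isotopic as
oriented knots, and no two of which are safely homotopic.
\end{theorem}

\noindent This strengthens the main theorem of \cite{Ng} by replacing
``framed'' with ``Legendrian.'' No invariant of the Legendrian
conormal knot distinguishes our curves, and we know of no earlier pair
of curves with this property.

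The extra information is a single integer. A conormal knot has a
preferred Maslov potential, which safe homotopies respect, so it is
graded in the sense of Seidel \cite{Se}. This is of no use if some
loop of Legendrian knots raises the potential by $2$, and Ng and
Rutherford \cite{NR} showed that in $\R^3$ such a loop always exists.
We construct a knot in $\J^1(S^1)$ whose potential is not changed by
any loop, although many of its potentials come from plane curves. The
knot is built from two Whitehead patterns joined by a twisted band.
Spinning a pattern around its own axis changes its potential, and to
produce the same change in both we must spin them in opposite
directions. This moves twists from one end of the band to the other.
The motion can be repeated many times, but it never closes up.

Our examples have Whitney index $0$, and their Legendrian type depends
on $n$. We do not know whether one Legendrian type can contain
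infinitely many safe homotopy classes, or whether the graded conormal
knot is a complete invariant.

Section~\ref{ssec:def} defines the grading, and
Section~\ref{ssec:realize} gives a way to turn fronts into plane
curves. In Section~\ref{ssec:examples} we construct the examples and
reduce Theorem~\ref{thm:main} to a statement about loops, which is
proved in Section~\ref{ssec:loops}.

\section{Results and Proofs}

\subsection{The graded conormal knot}
\label{ssec:def}

Let $M_n=\J^1(\R/2\pi n\Z)$, with coordinates $(\theta,y,z)$ and
contact form $dz-y\,d\theta$, and write $M=M_1$. Thus $M_n$ is the
$n$-fold cover of $M$, and the universal cover is the standard $\R^3$.
When convenient we identify $M_n$ with $M$ by rescaling $\theta$ and
$y$. Fronts are drawn in the $\theta z$ plane, and the
Thurston--Bennequin number $tb$, the rotation number $r$, and linking
numbers are computed from fronts by the usual formulas.

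\begin{definition}
A \textit{grading} of a Legendrian link is a Maslov potential: an
integer for each branch of the front, which is greater by $1$ on the
upper branch of each cusp than on the lower. We orient a graded link
so that the even branches point to the right. Adding $s$ to the
potential of $L$ gives a graded link $L[s]$.
\end{definition}

Equivalently, a grading is a continuous choice of the clockwise angle
$\psi\in\R$ from $\partial_\theta$ to the tangent vector in the
$\theta y$ plane, the potential being the integer nearest to
$\psi/\pi$. A Legendrian isotopy therefore carries gradings along with
it, and we may speak of \textit{graded isotopy}.

Call a graded front \textit{binary} if its potential takes only the
values $0$ and $1$. We color the branches of potential $1$
\textit{blue} and those of potential $0$ \textit{red}.

As in \cite{Ng}, we identify $M$ with $ST^*\R^2$ by sending
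$(\theta,y,z)$ to the covector $(\cos\theta,\sin\theta)$ at the point
$q=z(\cos\theta,\sin\theta)+y(-\sin\theta,\cos\theta)$.

\begin{proposition}
\label{prop:graded}
A conormal knot has a unique binary grading compatible with its
orientation, and a safe homotopy induces a graded isotopy. A knot with
a binary front is a conormal knot if $g+g''>0$ on every blue branch
$z=g(\theta)$ and $g+g''<0$ on every red branch.
\end{proposition}

\begin{proof}
Along a Legendrian curve we have
$dq=(dy+z\,d\theta)(-\sin\theta,\cos\theta)$. So an oriented
Legendrian knot is a conormal knot exactly when $dy+z\,d\theta$ is
negative on its tangent vectors. In this case the tangent vector never
points in the direction $+\partial_y$, and there is a unique choice of
$\psi$ with values in $(-\pi/2,3\pi/2)$. This choice varies
continuously with the curve, which proves the first assertion. For the
second, $dy+z\,d\theta=(g+g'')\,d\theta$ on a branch, and the tangent
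vector at a cusp of a binary front points in the direction
$-\partial_y$.
\end{proof}

\subsection{Turning fronts into plane curves}
\label{ssec:realize}

The inequalities in Proposition~\ref{prop:graded} are awkward to
arrange directly. We will arrange them for a satellite.

Fix $N\geq 1$, put $\omega=1+1/N$, and consider the functions
\[
h=2\cos\omega\theta,\qquad c=1-\cos\omega\theta
\]
on $\R/2\pi N\Z$. Let $\Pi\subset M_N$ be the union of the $1$-jet
graphs $j^1(tc)$ for $|t|\leq 1$. Define a contact immersion
$e\colon M_N\to M$ by adding $j^1h$ and then applying the covering
map.

We claim that $e$ is injective on $\Pi$. We have $h+tc=2-uc$ with
$u=2-t>0$. If two points of $\Pi$ have the same image, then
$\theta'=\theta+2\pi k$ for an integer $k$, and comparing $z$ and $y$
coordinates gives
\[
u(1-e^{i\omega\theta})=u'(1-e^{i\omega\theta'}).
\]
The numbers $1-e^{i\phi}$ form a circle through $0$, which meets each
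open ray from $0$ at most once. Hence
$e^{i\omega\theta}=e^{i\omega\theta'}$, so $N$ divides $k$ and the two
points coincide.

It follows that $e$ embeds a neighborhood $\NN$ of $\Pi$. We choose
$\NN$ to be invariant under the contractions
$(\theta,y,z)\mapsto(\theta,\lambda y,\lambda z)$, $0<\lambda\leq1$.
Given a graded knot $Q$ in $M\cong M_N$, contract it into $\NN$ and
apply $e$. The result is a graded knot $Q^N\subset M$, well defined up
to graded isotopy; it is a Legendrian satellite in the sense of
\cite{NT}. Clearly $Q[s]^N=Q^N[s]$, and
\begin{equation}
\label{eq:satellite}
\text{$Q^N$ and $Q'^N$ are graded isotopic if and only if $Q$ and $Q'$
are.}
\end{equation}
For the ``only if'' part, lift the isotopy to $M_N$, follow it by a
translation in $\theta$, and subtract $j^1h$.

We need some terminology for binary fronts. The \textit{state} at a
value of $\theta$ is the sequence of colors read from top to bottom. A
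state is \textit{sorted} if all blue strands lie above all red
strands. Suppose that a state is divided into consecutive groups, each
of them sorted. Treating the groups as flat cables and giving them a
positive full twist produces a positive braid, which we call a
\textit{sorted twist}.

A binary tangle is \textit{convex} if it can be drawn with $g''>0$ on
blue branches and $g''<0$ on red branches. This holds for any binary
tangle that can be drawn with line segments as branches and corners in
place of cusps: bend the segments slightly and sharpen the corners. In
particular, a positive braid in which any two strands cross at most
once is convex.

\begin{proposition}
\label{prop:realize}
Suppose that the knot $Q$ has a binary front which is the closure of a
product $E_1F_1\cdots E_kF_k$, with each $E_i$ convex and each $F_i$ a
sorted twist. Then for all large $N$, the knot $Q^N$ is graded
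isotopic to a conormal knot with its binary grading.
\end{proposition}

\begin{proof}
For a state $w$, let $P_w$ be the positive braid which sorts $w$ using
one crossing for each pair consisting of a red strand above a blue
one. Let $\overline P_w$ be its left--right reflection. A half twist
of sorted cables, running from $w$ to $w'$, is isotopic to
$P_wB\overline P_{w'}$, where $B$ permutes the blue strands and the
red strands separately and any two strands cross at most once in $B$.
Indeed, the two braids induce the same permutation, and in neither do
two strands cross twice. So $Q$ is a cyclic product of pieces
$\overline P_wEP_{w'}$, where $E$ is convex and may be trivial.

Draw each piece over a line with coordinate $t$, as follows. Start
with a convex drawing of $E$. In a very short interval to its right,
raise the slopes of all blue branches to a common large value, and
lower the slopes of all red branches to the negative of that value.
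Continue the blue branches as vertical translates of one strictly
convex curve which is eventually $t^2/2$, and the red branches as
translates of its negative. The new crossings are those of $P_{w'}$.
Do the same on the left. There are now constants $R$ and
$0<\kappa\leq1$ such that in every piece $g''\geq\kappa$ on blue
branches, $g''\leq-\kappa$ on red branches, and the branches are
sorted and equal to $\pm t^2/2+\text{const}$ for $|t|\geq R$.

Choose $N$ so that $3(\omega^2-1)<\kappa$ and there are at most $N+1$
pieces. Add trivial pieces until there is one for each of the $N+1$
zeros $\theta_i$ of $c$. Near $\theta_i$ use the coordinate
$t=2\sin(\omega(\theta-\theta_i)/2)$, in which $c=t^2/2$, and draw the
$i$th piece with branches $G=\epsilon^2g(t/\epsilon)$. Between the
zeros, join corresponding branches by functions $G=\pm c+\epsilon^2b$,
where the functions $b$ are independent of $\epsilon$ and are ordered
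like the strands. For small $\epsilon$ this is a front of $Q$, and the
knot it represents lies in $\NN$.

The image of this knot under $e$ is graded isotopic to $Q^N$, and it
has branches $h+G$. We have
\[
|h+h''|\leq2(\omega^2-1),\qquad |c+c''-1|\leq\omega^2-1 .
\]
On a blue branch, $G+G''\geq\kappa-O(\epsilon)$ where
$|t|\leq R\epsilon$, and $G+G''=c+c''+O(\epsilon^2)$ elsewhere. In
both cases $(h+G)+(h+G)''>0$ for small $\epsilon$. Red branches
satisfy the opposite inequality, and
Proposition~\ref{prop:graded} applies.
\end{proof}

\subsection{Nonhomotopic plane curves}
\label{ssec:examples}

We record fronts as words, read from left to right, with strands
numbered from the top. The letter $\sigma_i$ is a crossing of strands
$i$ and $i+1$, the letter $\ell_i$ is a left cusp creating these
strands, and $r_i$ is a right cusp joining them. Equality of words
means Legendrian isotopy relative to the ends. Distant letters
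commute, with the appropriate renumbering, and the Reidemeister moves
are
\begin{gather*}
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
\ell_i\sigma_{i+1}r_i=1=\ell_{i+1}\sigma_ir_{i+1},\\
\ell_i\sigma_{i+1}\sigma_i=\ell_{i+1},\quad
\ell_{i+1}\sigma_i\sigma_{i+1}=\ell_i,\quad
\sigma_i\sigma_{i+1}r_i=r_{i+1},\quad
\sigma_{i+1}\sigma_ir_{i+1}=r_i .
\end{gather*}
Reflecting an identity in $\theta$ or in $z$ gives another identity.

A \textit{band} is a pair of adjacent strands with potentials $k+1$
above and $k$ below; we call $k$ its \textit{level}. We use the
following tangles of bands:
\[
\begin{array}{ll}
X=\sigma_2\sigma_1\sigma_3\sigma_2 & \text{a crossing of two bands,}\\
Y=\ell_2\sigma_1\sigma_3\sigma_2 & \text{a fork, from one band to two,}\\
T=\sigma_2\sigma_1\sigma_3r_2r_1 & \text{a turn, from two bands to none,}\\
H=\ell_2\sigma_1\sigma_3r_2 & \text{a straight clasp in one band,}\\
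O=\ell_1\sigma_2^2r_3,\quad O'=\ell_3\sigma_2^2r_1
 & \text{offset clasps in one band,}\\
Z=\ell_1\sigma_2r_3,\quad S=\ell_3\sigma_2r_1
 & \text{negative half twists in one band.}
\end{array}
\]
From left to right, $Z$ raises the level by $1$ and $S$ lowers it by
$1$. The other tangles are binary on bands of level $0$. A subscript
$i$ on one of these capital letters means that it is applied starting
at the $i$th band; for example, $Z_2=\ell_3\sigma_4r_5$. Any tangle in
a single band, including a cusp that ends the band, can be slid along
that band through $X$.

The tangles $Z$ and $S$ are the building blocks used by Etnyre, Ng,
and V\'ertesi \cite{ENV,EV} for twist knots and Whitehead patterns,
and moving them through a clasp is familiar from that setting. We need
to move them through forks and turns as well.

\begin{proposition}
\label{prop:moves}
The following identities hold:
\begin{enumerate}
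\item[(a)] $ZH=O=HZ$ and $SH=O'=HS$;
\item[(b)] $ZYX=YZ_1Z_2$ and $SYX=YS_1S_2$;
\item[(c)] $Z_1T=S_2T$.
\end{enumerate}
\end{proposition}

\begin{proof}
First,
$\ell_1\ell_2\sigma_1=\ell_1\ell_3\sigma_2\sigma_3\sigma_1
=\ell_1\ell_1\sigma_2\sigma_1\sigma_3=\ell_1\ell_2\sigma_3$. Hence
\[
Z\,\ell_2\sigma_1\sigma_3
=\ell_1\ell_2\sigma_1\sigma_4\sigma_3r_5
=\ell_1\ell_2\sigma_3\sigma_4\sigma_3r_5
=\ell_1\sigma_2\ell_2\sigma_3\sigma_4r_5 .
\]
Multiplying on the right by $r_2$ and by $\sigma_2$ gives
\[
ZH=\ell_1\sigma_2(\ell_2\sigma_3r_2)\sigma_2r_3=O,\qquad
ZY=\ell_1\sigma_2(\ell_2\sigma_3\sigma_2)\sigma_4r_5=\ell_1\sigma_2Z_2 .
\]
The first identity and its reflections are (a).

Put $G=\ell_1\sigma_2\sigma_3\sigma_4r_5$. Then
$Z_2=G\sigma_1\sigma_2$, and $\sigma_iG=G\sigma_{i+1}$ for $i=1,2$,
and
$\ell_2\sigma_3G=\ell_1\ell_4\sigma_2\sigma_3r_4=\ell_1\sigma_2$. So
\[
YZ_2=\ell_2\sigma_3\sigma_1\sigma_2\,G\,\sigma_1\sigma_2
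=\ell_2\sigma_3G\,\sigma_2\sigma_3\sigma_1\sigma_2=\ell_1\sigma_2X .
\]
Therefore $YZ_2Z_1=\ell_1\sigma_2XZ_1=\ell_1\sigma_2Z_2X=ZYX$. This
identity and its reflection in $z$ are (b).

The reflection of $T$ in $\theta$ is $\overline T=\ell_1Y$. Since
$\ell_1Z=\ell_1$, we have
$\overline T=\ell_1ZY=(\ell_1\ell_1\sigma_2)Z_2$. Reflecting in $z$
shows that also $\overline T=(\ell_1\ell_1\sigma_2)S_1$. As $Z_2$ and
$S_1$ commute, $\overline TS_1=\overline TZ_2$, and reflecting in
$\theta$ gives (c).
\end{proof}

Let $\Delta_k$ be the positive half twist of $k$ bands, written as a
word in the $X_i$. For $p,q\geq0$, let $Q_{p,q}\subset M$ be the
closure of the following tangle on five bands of level $0$:
\begin{equation}
\label{eq:Q}
O_2\,O'_3\;\cdot\;
Y_3\,Y_2\,X_2^{\,p}\,X_4^{\,q}\,\Delta_7^{2(p+q+1)}\,T_3\;\cdot\;
X_1\,X_3\,X_4\,\Delta_5^{10}.
\end{equation}
The last factor closes up the top two bands into an \textit{upper
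band}, which runs twice around $M$ and contains the clasp $O$. It
closes up the other three into a \textit{lower band}, which runs three
times around $M$ and contains $O'$. The middle factor joins these by a
\textit{bridge}, made of one prong from each fork and the turn $T$.
The full twists are included only so that
Proposition~\ref{prop:realize} applies.

Let $W_k$ and $W_k'$ be the closures of $O^k$ and $O'^k$. These are
chains of $k$ rings running around the solid torus, and they are the
$k$-fold covers of the Whitehead patterns $W_1$ and $W_1'$.

\begin{proposition}
\label{prop:lifts}
The link $Q_{p,q}$ is a null-homologous knot. Its lifts
$K_0,\dots,K_5$ to $M_6$, numbered in order of translation, have the
following properties:
\begin{enumerate}
\item[(a)] $\Lambda_+=K_0\cup K_2\cup K_4$ is Legendrian isotopic to
$W_3$;
\item[(b)] $\Lambda_-=K_0\cup K_3$ is Legendrian isotopic to $W_2'$;
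\item[(c)] $\lk(K_2,K_4)\neq0$ and $\lk(K_2,K_3)=\lk(K_3,K_4)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the universal cover, the upper band breaks at the clasps into
segments two periods long, and the lower band into segments three
periods long. Each segment ends in a cusp on either side, and each
lift of the bridge joins an upper segment to a lower segment. Let
$K_i$ be the $i$th translate of such a pair of segments with their
bridge.

A cusp ending a band can be pulled back along the band, as long as it
is not clasped to anything. When it reaches a prong of a fork, the
identities $Yr_1=Yr_3=1$ remove the fork. By the reflected identities,
when it reaches $T$ it becomes a cusp ending the other band of $T$. So
if the ends of the lower segment of $K_i$ are not clasped, we can
retract that segment and then the bridge, leaving only the upper
segment. The same holds with upper and lower exchanged. In particular,
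$K_i$ is a single closed curve, so $Q_{p,q}$ is a null-homologous
knot.

The upper segment of $K_i$ is clasped to those of $K_{i\pm2}$, and the
lower segment to those of $K_{i\pm3}$. All other crossings between
different lifts occur in copies of $X$, which contribute nothing to
linking numbers. This proves (c). In $\Lambda_+$ no lower segment is
clasped, and retracting them all leaves one band running once around
$M_6$ with three copies of $O$. This proves (a), and (b) is similar.
\end{proof}

\begin{proposition}
\label{prop:shift}
For all large $N$, the knot $Q_{p,q}^N$ is graded isotopic to a
conormal knot with its binary grading. If $p\geq1$, then $Q_{p,q}$ is
graded isotopic to $Q_{p-1,q+1}[-1]$.
\end{proposition}

\begin{proof}
We put \eqref{eq:Q} in the form required by
Proposition~\ref{prop:realize}. Cut it into the following tangles: the
left halves of $O_2$ and $O'_3$, their right halves, the pair of
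forks, each of the $p+q$ crossings, the part
$\sigma_2\sigma_1\sigma_3r_2$ of $T$, the last cusp of $T$, and the
braid $X_1X_3X_4$. Each can be drawn with line segments, so each is
convex.

Since $\Delta_7^2$ commutes with the $X_i$, we can place one copy of
it in each of the $p+q+1$ gaps between the forks and $T$. Five gaps
remain. A copy of $\Delta_5^2$ can be moved into each of them by
commuting it with $X_1X_3X_4$, or by sliding the last cusp of $T$, the
clasps, or their right halves along their bands. The copy inside $T$
becomes a full twist of six bands. The copy inside the clasps becomes
a full twist of five cables, two of which have four strands. These
cables are sorted, because the state in the middle of $O$ or $O'$ is
blue, blue, red, red. So all the twists are sorted twists, and the
first assertion follows.

For the second, use Proposition~\ref{prop:moves}. Write $O=HZ$ and
$O'=SH$. Slide this $S$ to the left, around the lower band, until it
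lies just before $T_3$ on the fifth of the seven bands. Move the $Z$
to the right through the upper fork, using $ZYX=YZ_1Z_2$. This uses up
one crossing $X_2$ and produces a $Z$ on each prong. Slide these to
the right until they lie just before $T_3$, on the second and third
bands.

Now use $Z_3T_3=S_4T_3$. There is then an $S$ on the fourth band and
an $S$ on the fifth. Slide both to the left and through the lower
fork, using $YS_1S_2=SYX$. This creates one crossing $X_4$, and the
$S$ that emerges combines with the lower clasp to give $HS=O'$.
Finally, slide the remaining $Z$ to the right, around the upper band,
until it meets the upper clasp and gives $ZH=O$.

We have arrived at $Q_{p-1,q+1}$. A $Z$ has passed once, from left to
right, through each point of the upper band outside the clasp. So the
level of that band has dropped by $1$.
\end{proof}

In Section~\ref{ssec:loops} we prove the following.

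\begin{proposition}
\label{prop:rigid}
If $s$ is even and $Q_{p,q}$ is graded isotopic to $Q_{p,q}[s]$, then
$s=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q_j=Q_{2j,\,2n-2j}$ for $0\leq j\leq n$. By
Proposition~\ref{prop:shift}, $Q_j$ is graded isotopic to $Q_0[-2j]$,
and for large $N$ each $Q_j^N$ is graded isotopic to the conormal knot
of a plane curve $C_j$. The shifts are even, so these conormal knots
are Legendrian isotopic as oriented knots.

Suppose that $C_i$ and $C_j$ are safely homotopic. By
Proposition~\ref{prop:graded} and \eqref{eq:satellite}, $Q_i$ and
$Q_j$ are graded isotopic. Then so are $Q_0[-2i]$ and $Q_0[-2j]$, and
Proposition~\ref{prop:rigid} gives $i=j$.
\end{proof}

\subsection{Loops of Legendrian links}
\label{ssec:loops}

A \textit{loop} of a graded link $L\subset M$ with \textit{shift} $s$
is a graded isotopy from $L$ to $L[s]$ that returns each component to
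itself, where $s$ is even. Up to sign, $s/2$ is the rotation number of
the loop in the sense of \cite{FMP}.

Let $\Mod(L)$ be the group of compactly supported diffeomorphisms of
$M$ preserving each oriented component of $L$, modulo isotopy through
such diffeomorphisms. A loop extends to a compactly supported ambient
isotopy, whose final map gives an element of $\Mod(L)$, the
\textit{monodromy}. Let $\tau_\mu$ and $\tau_\lambda$ be the
meridional and longitudinal Dehn twists along a torus near infinity.
They are central in $\Mod(L)$. Translating $L$ once around in the
$\theta$ direction is a loop with shift $0$ and monodromy
$\tau_\lambda^{\pm1}$.

The main step is to show that a loop of the chain $W_6$ with trivial
monodromy has shift $0$. We will turn the chain into two strands
running around the solid torus, in such a way that the shift appears
in their rotation numbers, and then apply the Bennequin inequality.

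We first need to compare the gradings of adjacent rings. Let
$U\cup A\subset\R^3$ be a graded link whose components are unknots
with $tb=-1$. Suppose that, after a graded isotopy, there is exactly
one Reeb chord from $U$ to $A$, and let $d(U,A)$ be its degree.
Augmentations of the two components give an augmentation of the link
that vanishes on mixed chords. The part of linearized contact homology
coming from chords from $U$ to $A$ is then one-dimensional, in degree
$d(U,A)$. These homologies are invariants of graded links
\cite{Ch,Mi,Ng2}, so $d(U,A)$ is well defined. It satisfies
\[
d(U,A[s])=d(U,A)+s .
\]
Let $\bigcup_{i\in\Z}U_i$ be the lift of $W_1$ to $\R^3$, numbered
from left to right. In the resolution of the front \cite{Ng2}, the
only chords between $U_i$ and $U_{i+1}$ are the two crossings of $O$.
Reading off their degrees gives
\begin{equation}
\label{eq:degrees}
d(U_i,U_{i+1})=-1,\qquad d(U_i,U_{i-1})=1 .
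\end{equation}

The next proposition straightens the strands passing through a convex
disk, as is done in \cite{EV}, while keeping track of gradings. We use
two standard facts from convex surface theory \cite{Gi,Ho}. First, in
a tight contact manifold, a disk bounded by an unknot with $tb=-1$ can
be perturbed to be convex, and its dividing set is then a single arc.
Second, any singular foliation of a convex surface that is tangent to
its Legendrian boundary and adapted to its dividing set becomes the
characteristic foliation after an isotopy through surfaces transverse
to the contact vector field. The second fact is Giroux flexibility.

\begin{proposition}
\label{prop:disk}
Let $U\cup A\cup B\subset\R^3$ be a graded link of unknots with
$tb=-1$, and suppose that $U$ bounds a disk $D$ meeting each of $A$
and $B$ once, transversally. After small perturbations, any
neighborhood of $D$ contains a standard contact chart $\R\times\Omega$
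with coordinates $(\theta,y,z)$, where $\Omega$ is a neighborhood of a
segment of the $z$ axis in the $yz$ plane, such that
$\{0\}\times\Omega\subset D$, and such that $A$ and $B$ meet the chart
in two lines $\{y=0,\ z=\text{const}\}$. The potentials $\mu_A,\mu_B$
of these lines in the chart satisfy
\[
\mu_B-\mu_A=d(U,B)-d(U,A).
\]
\end{proposition}

\begin{proof}
Make $D$ convex, with dividing arc $\Gamma$. The characteristic
foliation is directed by a flow that expands area on one side of
$\Gamma$ and contracts it on the other. So almost every point lies on
a leaf crossing $\Gamma$, and we may assume that the two punctures lie
on distinct such leaves. Sliding $\Gamma$ along the leaves, we arrange
that it passes through both punctures.

Let $v$ be a transverse contact vector field with this dividing set,
and let $u$ be its Hamiltonian, so that $\Gamma=D\cap\{u=0\}$.
Transversality of $v$ to $D$ depends only on $u|_D$. We may therefore
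choose $u$ to vanish along $A$ and $B$ near the punctures, which makes
$v$ tangent to them. After cutting off $u$, the flow of $v$ embeds
$\R\times D$ in the given neighborhood, and $A$ and $B$ meet the image
in two orbits. Here the contact structure is $\ker(\eta+u\,d\theta)$,
where $v=\partial_\theta$ and $\eta$ is a $1$-form on $D$. Near
$\Gamma$ we can write $\eta=\rho\,dz$ with $\rho>0$, and setting
$y=-u/\rho$ gives the chart.

For small $\epsilon$, the Legendrian knot
\[
(\theta,y,z)=\bigl(-3\epsilon\sin t\cos t,\ -\epsilon\cos t,\
\epsilon^2\sin t\,(1+2\cos^2t)\bigr)
\]
is a meridian of the $\theta$ axis, and there is exactly one Reeb
chord from it to the axis. Let $m_A$ and $m_B$ be its translates
around the two lines. The knot $m_A$ projects along $v$ to an embedded
circle in $D$, so it lies on a disk with boundary $U$ that is a graph
over $D$. The annulus between $U$ and $m_A$ in this disk is convex,
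and its dividing set consists of two spanning arcs. By Giroux
flexibility we can rule it by Legendrian circles. This gives a
Legendrian isotopy from $U$ to $m_A$, in the complement of $A$,
through knots that are nowhere tangent to $v$. There is a similar
isotopy from $U$ to $m_B$.

Use these isotopies to grade $m_A$ and $m_B$. Along $\R\times\Gamma$
the vector field $v$ lies in the contact planes. During either
isotopy, follow the point where the knot meets $\R\times\Gamma$ below
the puncture. The angle there between $v$ and the knot is never a
multiple of $\pi$, and both isotopies start from the same point of
$U$. So $m_A$ and $m_B$ have the same potentials in the chart.

Finally, an ambient contact isotopy makes the chart agree with the
coordinates of $\R^3$ near the puncture of $A$. We may assume that no
other point of $A$ lies on the Reeb orbit through the puncture. After
$m_A$ is shrunk, the only chord from $m_A$ to $A$ is the one visible
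in the chart. Hence $d(U,A)=d(m_A,A)$ is $\mu_A$ plus a constant. The
same argument applies to $B$, with the same constant.
\end{proof}

\begin{proposition}
\label{prop:chain}
A loop of $W_6$ with trivial monodromy has shift $0$.
\end{proposition}

\begin{proof}
Regard $W_6$ as a link in $M_6$, and let $s$ be the shift. Extend the
loop to a compactly supported contact isotopy $f_t$. By hypothesis
there is a compactly supported smooth isotopy $g_t$ from the identity
to $f_1$ that preserves $W_6$. Lift both isotopies to $\R^3$. Multiply
the Hamiltonian of $f_t$ and the vector field of $g_t$ by a function
of $\theta$ that equals $0$ for $\theta\leq0$ and $1$ for
$\theta\geq1$, and let $\Phi$ and $\Psi$ be the resulting time-one
maps. Both are the identity for $\theta\ll0$, and both agree with the
lift of $f_1$ for $\theta\gg0$. The map $\Phi$ is a contactomorphism,
and $\Psi(U_i)=U_i$ for all $i$.

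The chain $\bigcup\Phi(U_i)$ is thus the image of $\bigcup U_i$ under
the compactly supported diffeomorphism $\Phi\Psi^{-1}$. For large even
$n$, we can cut out $n$ periods containing the support and close them
up. We obtain a Legendrian link
$L=L_0\cup\dots\cup L_{n-1}\subset M_n$, which is the image of $W_n$
under a compactly supported diffeomorphism. After renumbering, $L_i$
is $\Phi(U_i)$, and we give it the grading carried by the isotopy.
This grading is unchanged on $L_0$, at the left end, and is shifted by
$s$ on $L_{n-1}$, at the right end. Each $L_i$ is an unknot with
$tb=-1$. Computing with adjacent lifts to $\R^3$, and using
\eqref{eq:degrees}, we find for even $i$ that
\begin{equation}
\label{eq:jumps}
d(L_i,L_{i+1})-d(L_i,L_{i-1})=
\begin{cases}
-2, & i\neq0,\\
-2-s, & i=0.
\end{cases}
\end{equation}

By Proposition~\ref{prop:moves}, $W_n$ is the closure of
$(ZHHZ)^{n/2}$. The closed component of each $HH$ bounds a flat disk,
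pierced once by each of the two cusps that face each other inside it.
Carrying these disks over to $L$, we get disjoint twice-punctured
disks bounded by the even $L_i$. Apply Proposition~\ref{prop:disk} to
each disk. Then delete the even components, and in each chart replace
the two parallel lines by two lines whose fronts cross once. Call the
resulting Legendrian link $L'$. Since the numbers in \eqref{eq:jumps}
are even, $L'$ inherits an orientation and the new crossings are
positive. The odd $L_i$ are pairwise unlinked, so
\[
tb(L')=-\tfrac n2+\tfrac n2=0 .
\]

Smoothly, we have inserted a positive half twist along each disk. The
smooth type of $L'$ can therefore be found by doing the same to $W_n$.
Apply the contactomorphism
$(\theta,y,z)\mapsto(y,-\theta,z-\theta y)$ near a flat disk. It turns
the facing cusps $\theta=\mp(\epsilon+y^2)$, $z=\mp\frac23y^3$ into
the fronts $\pm(\epsilon\theta+\theta^3/3)$, which cross once. It
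turns the band $z=\pm(\epsilon+\theta^2/2)$ into the fronts
$\pm(\epsilon-\theta^2/2)$, which cross twice. So our operation
replaces $HH$ by a plain band, and $L'$ has the smooth type of the
closure of $Z^n$. In other words $L'=\gamma\cup\gamma'$, where
$\gamma$ and $\gamma'$ are oppositely oriented, each is smoothly
isotopic to the core of $M_n$, and $\lk(\gamma,\gamma')=n/2$.

Each of $\gamma$ and $\gamma'$ consists of graded arcs, one from each
odd $L_i$, joined in cyclic order in the charts. By
Proposition~\ref{prop:disk}, the jumps of the potential at the joins
are the numbers in \eqref{eq:jumps}, up to a common sign. Hence
\[
2|r(\gamma)|=2|r(\gamma')|=|n+s| .
\]
The Bennequin inequality \cite{Be} says that $tb+|r|\leq-1$ for
Legendrian unknots in $\R^3$. Embedding $M_n$ as a neighborhood of the
unknot with $tb=-1$, we deduce that $tb+|r|\leq0$ for $\gamma$ and for
$\gamma'$. Therefore
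\[
0=tb(L')=tb(\gamma)+tb(\gamma')+2\lk(\gamma,\gamma')\leq n-|n+s| ,
\]
and so $s\leq0$. The same argument for the inverse loop gives
$s\geq0$.
\end{proof}

It remains to see that the two chains $\Lambda_\pm$ of
Proposition~\ref{prop:lifts} cannot spin independently. We use the
torus decomposition \cite{JS,Jo} and Thurston's theorem \cite{Th} that
its pieces are Seifert fibered or hyperbolic. We also use that a
hyperbolic piece has a finite mapping class group, by Mostow--Prasad
rigidity and \cite{Wa}, and that a diffeomorphism of a $3$-ball fixing
the boundary is isotopic to the identity relative to the boundary
\cite{Ce}.

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Suppose that $Q_{p,q}$ has a loop with shift $s$. Its sixth power
lifts to a loop of $\Lambda=\Lambda_+\cup\Lambda_-\subset M_6$ with
shift $6s$. Let $V\subset M_6$ be a large compact solid torus, and let
$E$, $E_+$, $E_-$ be the exteriors in $V$ of $\Lambda$, $\Lambda_+$,
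$\Lambda_-$. By Proposition~\ref{prop:lifts}, $E_+$ and $E_-$ are
finite covers of the Whitehead link exterior, so they are hyperbolic.
A sphere in $E$ bounds a ball in $V$ which misses both $\Lambda_+$ and
$\Lambda_-$, so $E$ is irreducible.

Let $\Sigma$ be an incompressible torus in $E$ that is not parallel to
the boundary, and let $R\subset V$ be the side of $\Sigma$ away from
$\partial V$. We claim that $R$ misses $\Lambda$. In each of $E_\pm$
the torus $\Sigma$ is compressible or boundary parallel. So for each
sign, one of the following holds:
\begin{enumerate}
\item[(i)] $R$ misses $\Lambda_\pm$;
\item[(ii)] $R$ is a tubular neighborhood of one component of
$\Lambda_\pm$ and misses the others;
\item[(iii)] $R$ contains $\Lambda_\pm$, and $\Sigma$ is parallel to
$\partial V$.
\end{enumerate}
Suppose that (iii) holds for one sign. Then $K_0\subset R$, and $K_0$
is not a core of $R$ because it is null-homologous in $V$. So (iii)
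holds for both signs, and $\Sigma$ is boundary parallel in $E$, a
contradiction. We reach the same contradiction if $R$ contains exactly
one component of $\Lambda$. If $R$ contains two, then they are $K_3$
and one of $K_2,K_4$, and both are cores of $R$. They then have the
same linking number, up to sign, with the other one of $K_2,K_4$. This
contradicts Proposition~\ref{prop:lifts}(c), and the claim follows.

Since $\Sigma$ is incompressible in $E$, the region $R$ is not a solid
torus. Since $\Sigma$ is compressible in the irreducible manifolds
$E_\pm$, it follows that $R$ lies in a ball in $E_+$, and also in a
ball in $E_-$.

Thus the torus decomposition of $E$ has a piece $J$ containing all of
$\partial E$, and the rest of $E$ is a disjoint union of such regions
$R$. The map $\pi_1(J)\to\pi_1(E_+)$ is onto, and it is injective on
$\pi_1(\partial V)$. If $J$ were Seifert fibered, the fiber would
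generate an infinite cyclic normal subgroup of $\pi_1(E_+)$, which is
impossible. So $J$ is hyperbolic.

Replace the loop by a positive power whose monodromy is isotopic to
the identity on $J$, and call its shift $s'$. The monodromy is now a
product of a twist $\tau_\mu^k\tau_\lambda^l$, diffeomorphisms
supported in the regions $R$, and diffeomorphisms supported in tubular
neighborhoods of the components of $\Lambda$. The last of these are
trivial in $\Mod(\Lambda)$, since they can be undone by rotating the
neighborhoods. Those supported in the regions $R$ are trivial in
$\Mod(\Lambda_+)$ and in $\Mod(\Lambda_-)$, since they are supported
in balls. Composing with translations in $\theta$, we may assume
$l=0$.

We now have loops of $W_3$ and $W_2'$ with the same shift $s'$ and the
same monodromy $\tau_\mu^k$. Passing to covers gives such loops of
$W_6$ and $W_6'$. The contactomorphism
$(\theta,y,z)\mapsto(-\theta,-y,z)$ takes $W_6'$ to $W_6$, preserves
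Maslov potentials, and conjugates $\tau_\mu$ to $\tau_\mu^{-1}$. So
$W_6$ also has a loop with shift $s'$ and monodromy $\tau_\mu^{-k}$.
The product of the two loops of $W_6$ has shift $2s'$ and trivial
monodromy. By Proposition~\ref{prop:chain} we have $s'=0$, and hence
$s=0$.
\end{proof}

\end{document}
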